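\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[mathscr]{euscript}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fthm}{Theorem}
\renewcommand{\thefthm}{\Alph{fthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\sB}{\mathscr B}
\newcommand{\sD}{\mathscr D}
\newcommand{\sM}{\overline{\mathscr M}}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\bD}{\mathbf D}
\newcommand{\bx}{\mathbf x}
\newcommand{\ev}{\mathtt{ev}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\OFl}{\mathrm{OFl}}
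\newcommand{\Jac}{\mathrm{Jac}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\pt}{\mathrm{pt}}

\title{On three-point Gromov--Witten varieties of\\ partial flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The rational curves of a fixed degree through three general points of a partial flag manifold need not form a rationally connected variety. We prove that they can form an arbitrarily large finite set, a variety of general type, or a variety whose components are birational to the product of $\P^3$ and a general hyperelliptic Jacobian. As a consequence, the $K$-theoretic Gromov--Witten invariant of three points is unbounded in both directions, and it can vanish even though the curves exist.
\end{abstract}

\section*{Introduction}

Let $\sB=G/P$ be a partial flag manifold of a simple algebraic group $G$ over $\C$. For an effective curve class $\beta$, let $\sM_\beta$ be the space of three-pointed genus zero stable maps to $\sB$ of class $\beta$, with its evaluation map $\ev:\sM_\beta\to\sB^3$. The fibers $\GW_\beta(\bx):=\ev^{-1}(\bx)$ are the \emph{three-point Gromov--Witten varieties} of $\sB$. The small quantum $K$-group of $\sB$ is defined in terms of the classes $\ev_*[\cO_{\sM_\beta}]$. The rank of such a class is the $K$-theoretic invariant of three points,
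\[
I_\beta(\sB):=\langle [\cO_\pt],[\cO_\pt],[\cO_\pt]\rangle_\beta=\chi(\cO_{\GW_\beta(\bx)})\qquad (\bx\in\sB^3\text{ general}).
\]

Buch--Mihalcea~\cite{BM11} proved that the general three-point Gromov--Witten varieties of a Grassmannian are rational when they are nonempty. By~\cite{CP11,BCMP13,BCMP18}, the general nonempty fibers of $\ev$ are rationally connected for every cominuscule $\sB$. One may therefore replace $\sM_\beta$ by its image in $\sB^3$. The ``quantum equals classical'' formulas and the first proofs of the finiteness of the quantum $K$-product rest on this fact (see also~\cite{BCMP16}, which uses the results of~\cite{dJHS11} in large degrees). In particular, in the cominuscule case $I_\beta(\sB)$ is $1$ if $\ev$ is dominant, and $0$ otherwise.

Several consequences of this picture are now known for every $G/P$. The quantum $K$-product is finite~\cite{Kat25,ACT22}, and its structure constants alternate in sign~\cite{BCMP26}. Kato~\cite{Kat19} showed that the quantum $K$-group of $G/P$ is a quotient of that of $G/B$, and in particular that sending all Schubert classes and all Novikov variables to $1$ is a ring homomorphism. None of these proofs determines the varieties $\GW_\beta(\bx)$, so one may ask whether their rational connectedness persists as well. We show that it fails in three different ways. (The notation for flag manifolds and degrees is fixed in \S\ref{ss:maps}.)

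\begin{fthm}[$\doteq$ Corollary~\ref{cor:finite}]\label{fA}
For each $m\ge1$, exactly $\binom{2m}{m}$ rational curves of degree $(2m,3m,3m,2m)$ pass through three general points of $\Fl(m,2m,3m,4m;5m)$.
\end{fthm}

\begin{fthm}[$\doteq$ Corollary~\ref{cor:gt}]\label{fB}
For each $t\ge 1$, set
\begin{align*}
\sB&=\Fl(3t,\,8t-1,\,17t-2,\,26t-3,\,32t-4;\ 42t-5),\\
\beta&=(6t,\,16t-2,\,25t-3,\,26t-3,\,20t-2).
\end{align*}
For general $\bx\in\sB^3$, the variety $\GW_\beta(\bx)$ is irreducible, of dimension $3t$, and of general type. We have $I_\beta(\sB)=-125$ for $t=1$, and $(-1)^tI_\beta(\sB)\to\infty$ as $t\to\infty$.
\end{fthm}

\begin{fthm}[$\doteq$ Theorem~\ref{thm:orth}]\label{fC}
For each $g\ge1$, let $\sB$ be the orthogonal flag manifold $\OFl(g+3,2g+4;5g+11)$, and set $\beta=(2g+6,3g+7)$. For general $\bx\in\sB^3$, the variety $\GW_\beta(\bx)$ is nonempty, and each of its components is birational to $\Jac(C)\times\P^3$, where $C$ is a general hyperelliptic curve of genus $g$. In particular, $I_\beta(\sB)=0$.
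\end{fthm}

The examples of type $A$ lift to full flag manifolds, up to a product with a projective space. They thus appear in $G/B$ for every $G$ with a large enough Levi subgroup of type $A$ (Corollary~\ref{cor:full}). Connectedness already fails for $G=\mathop{SL}(5)$.

These results are of a negative nature, and they do not supply a multiplication rule. In particular, we do not obtain a quantum or $K$-theoretic analogue of the counting rule of Hodges--Yin~\cite{HY26}. We also leave open the case of Picard rank one; the manifolds in Theorem~\ref{fC} have Picard rank two.

The proofs concern curves along which the relevant tautological bundles are sums of copies of $\cO(-1)$ and $\cO(-2)$. The summands $\cO(-1)$ are determined by the three flags, in the spirit of Buch's kernel and span~\cite{Buc03}. The summands $\cO(-2)$ can move, and the incidence relations constrain them by a pencil of bilinear forms. In type $A$, the main point is that this pencil is general, despite its special shape (Proposition~\ref{prop:general}). We are then dealing with subrepresentations of a general quiver representation, as in Schofield~\cite{Sch92}. The binomial coefficient in Theorem~\ref{fA} arises in the same way as in Derksen's example in~\cite{Vak06}. In the orthogonal case we obtain a singular pencil of quadrics, which we reduce to the theorem of Reid and Desale--Ramanan~\cite{Rei72,DR76}.

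The paper is arranged as follows. In \S1 we collect the facts that we need about stable maps, triples of subspaces, binary forms, and quadrics. In \S2 we derive the equations of the Gromov--Witten varieties and prove the theorems. The smallest cases are worked out in \S3.

\section{Preliminaries}

We work over $\C$. Varieties may be reducible, and two varieties are called birational if they have isomorphic dense open subsets. We set
\[
S:=\{z=(z_1,z_2,z_3)\in\C^3\mid z_1+z_2+z_3=0\},\qquad \P^1:=\P(S),
\]
and we read the indices modulo $3$. The marked points are given by the vectors $p_1=(0,1,-1)$, $p_2=(-1,0,1)$, $p_3=(1,-1,0)$, whose sum is zero. The coordinate $z_i$ vanishes at $p_i$, and $\omega(p_i,z)=z_i$ defines a nondegenerate alternating form $\omega$ on $S$. A \emph{pencil} is a family $B_z$ of linear maps or bilinear forms that depends linearly on $z\in S$.

\subsection{Flag manifolds and stable maps}\label{ss:maps}

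Let $\Fl(r_1,\dots,r_s;n)$ be the manifold of flags of subspaces of dimensions $r_1<\dots<r_s$ in $\C^n$, and let $\Fl(n)$ be the full flag manifold. We write $\OFl(r_1,\dots,r_s;n)$ for the manifold of flags that are isotropic for a nondegenerate symmetric form; we only use it when $n\geq 2r_s+3$. A map from $\P^1$ to one of these manifolds is a flag of subbundles of the trivial bundle. Its class is recorded by the sequence of the degrees of the duals of these subbundles.

\begin{thm}[\cite{FP97,Tho98,KP01}]\label{thm:irr}
The space $\sM_\beta$ is an irreducible projective variety with quotient singularities. The maps $\P^1\to\sB$ of class $\beta$, marked at $p_1,p_2,p_3$, form a dense open subset of it.
\end{thm}

\begin{lem}\label{lem:dense}
Assume that $\ev$ is dominant, and let $U\subset\sM_\beta$ be a nonempty open subset. For general $\bx\in\sB^3$, the following hold:
\begin{enumerate}
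\item $U\cap\GW_\beta(\bx)$ is dense in $\GW_\beta(\bx)$;
\item $I_\beta(\sB)=\chi(\cO_Y)$ for every smooth projective $Y$ birational to $\GW_\beta(\bx)$.
\end{enumerate}
\end{lem}

\begin{proof}
Every component of $\GW_\beta(\bx)$ has dimension $\dim\sM_\beta-3\dim\sB$, while the general fiber of $\sM_\beta\setminus U\to\sB^3$ has smaller dimension. This gives 1). The equality $I_\beta(\sB)=\chi(\cO_{\GW_\beta(\bx)})$ holds by generic flatness. The general fiber of a morphism from a variety with rational singularities has rational singularities~\cite[Lemma~3]{Bri02}. Hence 2) follows from the birational invariance of $\chi(\cO)$.
\end{proof}

\subsection{Triples of subspaces}

\begin{defn}
A \emph{split triple of type $(a,c)$} in a vector space $V$ consists of subspaces $X_i\subset E_i\subset V$ $(i=1,2,3)$ that admit an identification
\begin{equation}\label{split}
V=X\oplus(L\otimes S),\qquad X=X_1\oplus X_2\oplus X_3,\qquad E_i=X_i\oplus(L\otimes p_i),
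\end{equation}
with $\dim X_i=a$ and $\dim L=c$. A subspace $M\subset X$ is a \emph{graph} if the three projections $M\to X_i$ are isomorphisms.
\end{defn}

\begin{lem}\label{lem:split}
Let $\dim V=3a+2c$, and let $E_1,E_2,E_3$ be subspaces of dimension $a+c$ that span $V$ and meet pairwise in zero. For general $a$-dimensional subspaces $X_i\subset E_i$, the triple is split. In any split triple, $L$ is the space of all linear maps $l:S\to V$ with $l(p_i)\in E_i$ for $i=1,2,3$.
\end{lem}

\begin{proof}
The space of such maps is the kernel of the sum map $\bigoplus E_i\to V$. It has dimension $c$ whenever the $E_i$ span $V$, which proves the last assertion. For the first assertion, call this space $L$. The map $l\mapsto l(p_i)$ is injective on $L$ because $E_{i+1}\cap E_{i+2}=0$, so a general $X_i$ is complementary to its image. Then $X\oplus(L\otimes S)\to V$ is surjective, and hence bijective.
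\end{proof}

The proof also shows that being split is an open condition. For $x=(x_1,x_2,x_3)\in X$, we define the quadratic map
\[
\hat x(z):=z_2z_3\,x_1+z_3z_1\,x_2+z_1z_2\,x_3 .
\]
We have $\hat x(p_i)=-x_i$. Every homogeneous quadratic map $S\to V$ whose value at each $p_i$ lies in $X_i$ is of this form.

\begin{lem}\label{lem:graph}
Fix a split triple of type $(a,c)$. For a graph $M$, the maps $x\mapsto\hat x$ and $l\mapsto l$ define subbundles
\[
\cM_M:=M\otimes\cO(-2)\ \subset\ \cE_M:=\cM_M\oplus(L\otimes\cO(-1))\ \subset\ V\otimes\cO_{\P^1}.
\]
This identifies the variety of graphs with the variety of flags of subbundles $\cM\subset\cE\subset V\otimes\cO_{\P^1}$ that have fibers $X_i\subset E_i$ at $p_i$ and satisfy
\begin{equation}\label{type}
\cM\cong\cO(-2)^{\oplus a},\qquad \cE/\cM\cong\cO(-1)^{\oplus c}.
\end{equation}
\end{lem}

\begin{proof}
Suppose that $\hat x(z)+l(z)=0$ with $x\in M$, $l\in L$, and $z\neq0$. By~\eqref{split}, we have $l=0$ and $z_{i+1}z_{i+2}x_i=0$ for all $i$. At most one coordinate of $z$ vanishes, so some $x_i$ is zero. Thus $x=0$. This shows that $\cE_M$ is a subbundle, and it has the required fibers.

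Conversely, take $\cM\subset\cE$ as in the statement. Then $H^0(\cM(2))=\{\hat x\mid x\in M\}$ for a graph $M$. Since $H^1(\cO(-1))=0$, we have $\cE=\cM\oplus (H^0(\cE(1))\otimes\cO(-1))$. The space $H^0(\cE(1))$ has dimension $c$ and lies in $L$, so it equals $L$. Both constructions work in families.
\end{proof}

Note that~\eqref{type} is an open condition on flags of subbundles of the given degrees.

\subsection{Products of binary forms}

For a subspace $\Lambda\subset\Sym^{d+d'}S^*$, we set
\[
\sD_{d,d'}(\Lambda):=\{([P],[P'])\in\P(\Sym^dS^*)\times\P(\Sym^{d'}S^*)\mid PP'\in\Lambda\}\subset\P^d\times\P^{d'}.
\]

\begin{lem}\label{lem:binary}
Let $\Lambda$ be general of dimension $r+1$. Then $\sD=\sD_{d,d'}(\Lambda)$ is a smooth complete intersection of $d+d'-r$ divisors of class $\cO(1,1)$. If $r=0$, it consists of $\binom{d+d'}{d}$ points. If $r>0$, it is connected, we have $H^i(\cO_\sD)=0$ for $0<i<r$, and its canonical bundle is $\cO(d'-r-1,\,d-r-1)$.
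\end{lem}

\begin{proof}
Multiplication $\P^d\times\P^{d'}\to\P^{d+d'}$ is finite of degree $\binom{d+d'}{d}$, and it pulls $\cO(1)$ back to $\cO(1,1)$. Apply Bertini's theorem, the Lefschetz hyperplane theorem, and adjunction.
\end{proof}

\subsection{Pencils of quadrics}

A subspace is \emph{isotropic} for a pencil of symmetric forms if it is isotropic for every member.

\begin{thm}[Reid~\cite{Rei72}, Desale--Ramanan~\cite{DR76}; see also~\cite{Don80}]\label{thm:reid}
Let $g\ge1$, and let $B_z$ be a pencil of symmetric forms on $\C^{2g+2}$ such that $\det B_z$ has simple roots. The variety of $g$-dimensional isotropic subspaces is isomorphic to the Jacobian of the curve $y^2=\det B_z$.
\end{thm}

We use the following remark twice. Suppose that $\det B_z\not\equiv0$, and that the corank of $B_z$ at each root equals the multiplicity of that root. Choose a basis $z,w$ of $S$ with $B_w$ nondegenerate. Then $B_w^{-1}B_z$ is self-adjoint and diagonalizable. Hence the underlying space is the direct sum of the kernels of the singular members, and these kernels are mutually orthogonal for the whole pencil.

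\begin{lem}\label{lem:nodal}
Let $B_z$ be a pencil of symmetric forms on a space $R$ of dimension $2g+8$, where $g\ge1$. Assume that $\det B_z=(z_1z_2z_3)^2\Delta(z)$, where $\Delta$ has simple roots different from $p_1,p_2,p_3$, and that each $B_{p_j}$ has corank two. In the variety of $(g+3)$-dimensional isotropic subspaces, every component of dimension at least $g+3$ is birational to $\Jac(C)\times\P^3$, where $C$ is the curve $y^2=\Delta(z)$.
\end{lem}

\begin{proof}
By the remark, we have an orthogonal decomposition $R=R_0\oplus\bigoplus_{j=1}^3\langle e_j,f_j\rangle$. Here the pencil on $R_0$ has determinant $\Delta$, the vectors $e_j,f_j$ are isotropic, and $B_z(e_j,f_j)=z_j$. Set $R_j:=R_{j-1}\oplus\langle e_j,f_j\rangle$, and let $F_j$ be the variety of $(g+j)$-dimensional isotropic subspaces of $R_j$. We show by induction that $\dim F_j=g+j$, and that its components of this dimension are birational to $\Jac(C)\times\P^j$. The case $j=0$ is Theorem~\ref{thm:reid}.

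The determinant of the pencil on $R_{j-1}$ is not a square. Hence $R_{j-1}$ has no isotropic subspace of dimension $g+j=\frac12\dim R_{j-1}$. It follows that an element $M\in F_j$ lying in $R_{j-1}\oplus\C e_j$ contains $e_j$. These elements form a copy of $F_{j-1}$, which has dimension $g+j-1$.

Any other $M\in F_j$ does not contain $e_j$, so it has the form
\[
M=\{x+\phi(x)e_j\mid x\in\overline M\}\oplus\C(f_j+y+\kappa e_j),
\]
where $\overline M\in F_{j-1}$ and $y\in R_{j-1}$ is determined modulo $\overline M$. Isotropy means that
\[
B_z(x,y)+z_j\phi(x)=0\quad(x\in\overline M),\qquad B_z(y,y)+2z_j\kappa=0 .
\]
These equations have a solution $(\phi,\kappa)$, necessarily unique, exactly when $B_{p_j}(\overline M,y)=0$ and $B_{p_j}(y,y)=0$. The form $B_{p_j}$ is nondegenerate on $R_{j-1}$. Therefore $y$ ranges over the two isotropic lines of the plane $\overline M^\perp/\overline M$. The two families of maximal isotropic subspaces of $B_{p_j}$ distinguish these lines globally. Thus this part of $F_j$ is the union of the total spaces of two line bundles on $F_{j-1}$, which completes the induction.
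\end{proof}

\section{A description of the Gromov--Witten varieties}

\subsection{The incidence equations}\label{ss:eq}

Fix split triples $X_i\subset E_i\subset V$ and $X_i'\subset E_i'\subset V'$ of types $(a,c)$ and $(a',c')$. Let $\bD$ be the vector space of pairings $\langle\ ,\ \rangle:V\times V'\to\C$ such that $\langle E_i,E_i'\rangle=0$ for $i=1,2,3$.

\begin{lem}\label{lem:eq}
An element of $\bD$ amounts to an arbitrary choice of bilinear forms
\[
\gamma_{ij}\text{ on }X_i\times X_j'\ \ (i\ne j),\qquad \alpha\text{ on }X\times L',\qquad\alpha'\text{ on }L\times X',\qquad\lambda\text{ on }L\times L'.
\]
Set $R:=\{x\in X\mid\alpha(x,L')=0\}$, $R':=\{x'\in X'\mid\alpha'(L,x')=0\}$, and
\begin{equation}\label{pencil}
B_z(x,x'):=\sum_{(i,j,k)}z_k\,\gamma_{ij}(x_i,x_j'),
\end{equation}
where $(i,j,k)$ runs over the permutations of $(1,2,3)$. For graphs $M\subset X$ and $M'\subset X'$, the subbundles $\cE_M$ and $\cE_{M'}$ are orthogonal if and only if
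\begin{equation}\label{incidence}
M\subset R,\qquad M'\subset R',\qquad B_z(M,M')=0\ \text{ for all }z\in S.
\end{equation}
\end{lem}

\begin{proof}
Let $\gamma_{ij}$ be the restriction of the pairing to $X_i\times X_j'$. For $x_i\in X_i$, the linear form $\langle x_i,l'(z)\rangle$ vanishes at $p_i$, so it equals $z_i\,\alpha(x_i,l')$ for a unique $\alpha$. We define $\alpha'$ in the same way. The quadratic form $\langle l(z),l'(z)\rangle$ vanishes at three points of $\P^1$, so it is zero. Hence $\langle l(z),l'(w)\rangle=\omega(z,w)\lambda(l,l')$ for a unique $\lambda$. Conversely, these formulas define an element of $\bD$ for any choice of the forms. The last assertion follows from
\[
\langle\hat x,\hat x'\rangle=z_1z_2z_3\,B_z(x,x'),\quad\langle\hat x,l'\rangle=z_1z_2z_3\,\alpha(x,l'),\quad\langle l,\hat x'\rangle=z_1z_2z_3\,\alpha'(l,x').\qedhere
\]
\end{proof}

The next lemma recognizes the pencils of the shape~\eqref{pencil}.

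\begin{lem}\label{lem:interp}
Let $Z_i\subset Z$ and $Y_i\subset T$ $(i=1,2,3)$ be triples of subspaces, each of which has the form $E_i\subset V$ in~\eqref{split} for some type. Let $B_z\in Z\otimes T$ be linear in $z$, and suppose that
\[
B_{p_i}\in Z_i\otimes T+Z\otimes Y_i\qquad(i=1,2,3).
\]
Then $B_z=\sum_{(i,j,k)}z_k\gamma_{ij}$ for some $\gamma_{ij}\in Z_i\otimes Y_j$.
\end{lem}

\begin{proof}
The assertion is compatible with direct sums in either triple. By~\eqref{split}, each triple is a direct sum of copies of $(\C p_i\subset S)$ and of lines that lie in exactly one of the three subspaces.

Suppose that $Z=Z_1=\C$ and $Z_2=Z_3=0$. The hypothesis says that $B_{p_2}\in Y_2$ and $B_{p_3}\in Y_3$, and we have $B_z=z_3B_{p_2}-z_2B_{p_3}$. By symmetry, this settles every case in which one of the two summands is a line.

It remains to treat $Z=T=S$ with $Z_i=Y_i=\C p_i$. The hypothesis reads $(z_i\otimes z_i)(B_{p_i})=0$. These three conditions are independent because the tensors $z_i\otimes z_i$ are, so they cut out a space of dimension $8-3=5$. The six-dimensional space of families $(\gamma_{ij})$ maps into it. A family lies in the kernel exactly when
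\[
\gamma_{12}+\gamma_{21}=\gamma_{23}+\gamma_{32}=\gamma_{31}+\gamma_{13}.
\]
The symmetric parts of these three tensors are multiples of the independent elements $p_1p_2,\,p_2p_3,\,p_3p_1\in\Sym^2S$, so they vanish. The common value is thus alternating, and it determines the family. Hence the kernel has dimension one, and the map is surjective.
\end{proof}

\subsection{Genericity of the pencil in type $A$}\label{ss:gen}

In \S\ref{ss:gen} and \S\ref{ss:A}, we fix integers $a,t$ such that
\[
\text{either}\quad t=0,\ a\ge1,\qquad\text{or}\quad t\ge1,\ a=8t-1 .
\]
We set $a':=a+2t$, $c:=a+t$, $c':=a-2t$, and $n:=5a+2t$. Then $n=3a+2c=3a'+2c'$. We consider
\begin{align*}
\sB&:=\Fl(3t,\ a,\ a+c,\ n-a'-c',\ n-a';\ n),\\
\beta&:=(6t,\ 2a,\ 2a+c,\ 2a'+c',\ 2a'),
\end{align*}
where the first entries are omitted if $t=0$. With $V=\C^n$ and $V'=V^*$, we write a point $\bx\in\sB^3$ as
\[
X_i^\circ\subset X_i\subset E_i\subset(E_i')^\perp\subset(X_i')^\perp\qquad(i=1,2,3).
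\]
For general $\bx$, the triples $X_i\subset E_i$ and $X_i'\subset E_i'$ are split of types $(a,c)$ and $(a',c')$ by Lemma~\ref{lem:split}. If we identify them, together with the subspaces $X_i^\circ\subset X_i$, with fixed models, then the natural pairing becomes a point of $\bD$. Every nondegenerate point of $\bD$ arises in this way, and the identifications can be chosen locally algebraically in $\bx$. Consequently, \emph{a property of general points of $\bD$ holds for general $\bx$.}

For such a point, we have
\[
\dim R=3a-c'=a+a',\qquad \dim R'=3a'-c=a+a'+3t .
\]
We set $T:=(R')^*$, and we regard the restriction of $B_z$ as a pencil of maps $R\to T$. The projections $\pi_i:R\to X_i$ are surjective. We define
\[
K_i:=\ker\pi_i\ \subset\ H_i:=\pi_i^{-1}(X_i^\circ)\ \subset\ R,
\]
which have dimensions $a'$ and $a'+3t$. Let $Y_i\subset T$ be the image of $(X_i')^*$. Formula~\eqref{pencil} shows that $B_{p_i}K_i\subset Y_i$. By comparing dimensions, we obtain
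\begin{equation}\label{Yi}
Y_i=B_{p_i}K_i\qquad\text{whenever $B_{p_i}$ is injective.}
\end{equation}

\begin{prop}\label{prop:general}
Let $O$ be a $\mathop{GL}(R)\times\mathop{GL}(T)$-stable dense open subset of the variety of all tuples $(B,(K_i\subset H_i)_i)$, where $B$ is a pencil of maps $R\to T$, and the $K_i\subset H_i\subset R$ are flags of dimensions $a'$ and $a'+3t$. Then the tuple attached to a general $\bx\in\sB^3$ lies in $O$.
\end{prop}

\begin{proof}
The condition is open on $\bD$, so it is enough to realize one tuple in $O$ by a point of $\bD$. Take a general tuple, and define $Z_i:=K_i^\perp\subset R^*$ and $Y_i:=B_{p_i}K_i\subset T$.

We first check that $(Y_1,Y_2,Y_3)$ is a general triple of $a'$-dimensional subspaces. If $t=0$, this is clear because the $B_{p_i}$ are isomorphisms. Let $t>0$. For a globally generated bundle $\cH$ on $\P^1$ of rank $3t$ and degree
\[
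e:=a+a'-3t=2a-t,
\]
we have a pencil of the required size,
\begin{equation}\label{model}
B_z:\ R=H^0(\cH)\longrightarrow T=H^0(\cH(1)),\qquad s\longmapsto\omega(z,\cdot)\,s .
\end{equation}
For $z\neq0$, this map is injective, and its cokernel is the fiber of $\cH(1)$ at $z$. Since $e\ge3t$, we can take all summands of $\cH$ to have positive degree. Then $T\to\bigoplus_iT/B_{p_i}R$ is surjective. The same therefore holds for a general pencil, which means that $(B_{p_i}R)_i$ lies in the open $\mathop{GL}(T)$-orbit of triples of subspaces of codimension $3t$. As $Y_i$ is a general subspace of $B_{p_i}R$, the triple $(Y_i)_i$ is general.

We have $2a\le\dim R^*\le3a$ and $2a'\le\dim T\le3a'$. Hence each of the triples $(Z_i)$ and $(Y_i)$ spans its ambient space, and its members meet pairwise in zero. By Lemma~\ref{lem:split}, both are as required in Lemma~\ref{lem:interp}. The inclusion $B_{p_i}K_i\subset Y_i$ says that $B_{p_i}\in Z_i\otimes T+R^*\otimes Y_i$. We thus obtain $\gamma_{ij}\in Z_i\otimes Y_j$ with $B_z=\sum z_k\gamma_{ij}$.

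Now set $X_i:=R/K_i$, $X_i^\circ:=H_i/K_i$, and $X_i':=Y_i^*$. The natural maps $R\to X$ and $T^*\to X'$ are injective, with cokernels of dimensions $c'$ and $c$. Choose $\alpha$ and $\alpha'$ whose kernels are their images, and choose $\lambda$ arbitrarily. By Lemma~\ref{lem:eq}, these forms define a point of $\bD$ that realizes our tuple.
\end{proof}

\subsection{Flag manifolds of type $A$}\label{ss:A}

\begin{thm}\label{thm:A}
In the setting of \S\ref{ss:gen}, the map $\ev$ is dominant. For general $\bx\in\sB^3$, the variety $\GW_\beta(\bx)$ is birational to $\sD_{a-3t,\,a'}(\Lambda)$, where $\Lambda\subset\Sym^eS^*$ is a general subspace of dimension $3t+1$ and $e=2a-t$.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:general}, we may assume that $(B,(K_i\subset H_i)_i)$ is general. We set
\[
R^\circ:=R\cap(X_1^\circ\oplus X_2^\circ\oplus X_3^\circ)=H_1\cap H_2\cap H_3 .
\]
This is zero if $t=0$. If $t>0$, it is a general subspace of $R$ of dimension $(a+a')-3(a-3t)=3t+1$.

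\emph{Step 1: the equations.} Let $\sZ$ be the variety of triples $(M^\circ,M,N)$ of subspaces of dimensions $3t$, $a$, and $a+3t$, such that
\[
M^\circ\subset R^\circ,\qquad M^\circ\subset M\subset R,\qquad N\subset T,\qquad B_zM\subset N\ \text{ for all }z .
\]
Put $M':=N^\perp\subset R'$, which has dimension $a'$. Consider the maps $\P^1\to\sB$ in $\GW_\beta(\bx)$ that satisfy~\eqref{type} on the side of $V$ and on the side of $V'$. We claim that they form the open subset of $\sZ$ on which $M$ and $M'$ are graphs. By Lemmas~\ref{lem:graph} and~\ref{lem:eq}, the last four subbundles of such a map are given by a pair of graphs satisfying~\eqref{incidence}. A subbundle of $M\otimes\cO(-2)$ of rank $3t$ and degree $-6t$ has the form $M^\circ\otimes\cO(-2)$, and its fibers at the $p_i$ are the $X_i^\circ$ exactly when $M^\circ\subset R^\circ$. This proves the claim. In view of~\eqref{Yi}, the graph conditions read
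\begin{equation}\label{graphs}
M\cap K_i=0,\qquad N\cap B_{p_i}K_i=0\qquad(i=1,2,3).
\end{equation}

\emph{Step 2: the linear system.} For $M^\circ\subset R^\circ$ of dimension $3t$, consider the determinant of
\[
R\oplus M^\circ\longrightarrow T,\qquad(x,y)\longmapsto B_zx+B_wy .
\]
It is homogeneous of degree $3t$ in $w$, and it is unchanged when a multiple of $z$ is added to $w$. Hence it equals $\omega(z,w)^{3t}f_{M^\circ}(z)$ for a binary form $f_{M^\circ}$ of degree $e$. This form depends linearly on the Pl\"ucker vector of $M^\circ$, so we have a linear map $\bigwedge^{3t}R^\circ\to\Sym^eS^*$. We claim that it is injective and that its image $\Lambda$ is general.

For $t=0$, this says that $\det B_z$ is a general binary form, which is seen from diagonal pencils. For $t>0$, take any base point free $\Lambda\subset\Sym^eS^*$ of dimension $3t+1$, and let $\cH$ be the cokernel of $\cO(-e)\to\Lambda^*\otimes\cO$. Use the pencil~\eqref{model} with $R^\circ=\Lambda^*\subset H^0(\cH)$. Then $f_{M^\circ}$ is the determinant of $M^\circ\otimes\cO\to\cH$, and these determinants span $\Lambda$. Thus $(B,R^\circ)\mapsto\Lambda$ is a dominant rational map, as claimed. In particular, $M^\circ\mapsto[f_{M^\circ}]$ identifies the variety of choices of $M^\circ$ with $\P(\Lambda)$.

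\emph{Step 3: factorizations.} Let $\sZ^{\mathrm s}\subset\sZ$ be the open subset on which $f_{M^\circ}$ has simple roots. For such $M^\circ$, the space $N^\circ:=\sum_zB_zM^\circ$ has dimension $6t$. The induced pencil $\overline B_z:R/M^\circ\to T/N^\circ$ is square, and its determinant is $f_{M^\circ}$ up to a scalar. Choose a basis $z,w$ of $S$ with $\overline B_w$ invertible. Since $M/M^\circ$ and $N/N^\circ$ both have dimension $a-3t$, a point of $\sZ$ over $M^\circ$ is the same as an $(a-3t)$-dimensional subspace that is stable under $\overline B_w^{-1}\overline B_z$. This operator has distinct eigenvalues. Therefore the assignment
\[
P:=\det(B_z:M/M^\circ\to N/N^\circ),\qquad P':=\det(B_z:R/M\to T/N)
\]
identifies $\sZ^{\mathrm s}$ with the open subset of $\sD:=\sD_{a-3t,a'}(\Lambda)$ on which $PP'$ has simple roots. This subset is dense by Lemma~\ref{lem:binary}.

\emph{Step 4: the graph conditions.} Fix a general $(B,R^\circ)$. Choose $M^\circ$ so that $f_{M^\circ}$ has simple roots different from $p_1,p_2,p_3$, and let $(M^\circ,M,N)$ be one of the finitely many points of $\sZ$ over it.

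We have $M\cap R^\circ=M^\circ$. Otherwise $t>0$ and $R^\circ\subset M$. Then $P'$ divides the determinant of Step~2 for every hyperplane of $R^\circ$, which is impossible because $\Lambda$ has no base points.

We can therefore find a complement $K$ of $M$ in $R$ such that $H:=K\oplus M^\circ$ contains $R^\circ$. The flags $K\subset H$ with $H\supset R^\circ$ form an irreducible variety. Hence general flags $K_i\subset H_i$ with $H_i\supset R^\circ$ satisfy $M\cap K_i=0$. As $P'(p_i)\ne0$, the map $B_{p_i}$ then sends $K_i\cong R/M$ isomorphically onto $T/N$. Thus~\eqref{graphs} holds at all points of $\sZ$ over $M^\circ$.

It follows that~\eqref{graphs} holds on a dense open subset of $\sZ^{\mathrm s}$ for a general tuple. Indeed, we have treated every point if $t=0$, and $\sZ^{\mathrm s}$ is irreducible if $t>0$. In particular, $\ev$ is dominant.

Finally, consider the maps in $\sM_\beta$ that have irreducible domain, lie over the dense open set of triples used above, satisfy~\eqref{type} on both sides, and have $f_{M^\circ}$ with simple roots. They form a nonempty open subset $U\subset\sM_\beta$. We have shown that $U\cap\GW_\beta(\bx)$ is a dense open subset of $\sD$. It is dense in $\GW_\beta(\bx)$ by Lemma~\ref{lem:dense}.
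\end{proof}

\begin{cor}\label{cor:finite}
For $t=0$ and $a=m$, the general variety $\GW_\beta(\bx)$ consists of $\binom{2m}{m}$ reduced points, and $I_\beta(\sB)=\binom{2m}{m}$.
\end{cor}

\begin{proof}
Combine Theorem~\ref{thm:A} with Lemmas~\ref{lem:dense} and~\ref{lem:binary}.
\end{proof}

\begin{cor}\label{cor:gt}
For $t\ge1$ and $a=8t-1$, the general variety $\GW_\beta(\bx)$ is irreducible, of dimension $3t$, and of general type. Its geometric genus $p_g$ is larger than $3t$, and $I_\beta(\sB)=1+(-1)^tp_g$. For $t=1$, we have $p_g=126$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:binary}, the variety $\sD\subset\P^{5t-1}\times\P^{10t-1}$ is smooth and connected of dimension $3t$. Its canonical bundle is $\cO(7t-2,\,2t-2)$, and $\chi(\cO_\sD)=1+(-1)^{3t}p_g$. For $t\ge2$, the canonical bundle is very ample, so $p_g>3t$.

For $t=1$, the threefold $\sD\subset\P^4\times\P^9$ is cut out by ten divisors of class $h_1+h_2$, where $h_1,h_2$ are the hyperplane classes. Its canonical class $5h_1$ is nef, and it is big because $h_1^3(h_1+h_2)^{10}=10$. In the Koszul complex, the terms $\cO(-j,-j)$ with $1\le j\le9$ have no cohomology. Hence
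\[
\chi(\cO_\sD)=1+\chi(\P^4,\cO(-10))\,\chi(\P^9,\cO(-10))=1-\tbinom94=-125 .
\]
In both cases we conclude by Theorem~\ref{thm:A} and Lemma~\ref{lem:dense}.
\end{pro
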